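\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Signed regular matrices under arbitrary shifts]{Determinants and Eigenvalues of Signed Regular Matrices under Arbitrary Shifts}
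\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ zero-one matrix of degree about $d$ that satisfies a discrepancy condition, such as the adjacency matrix of a good expander or of a typical dense regular digraph. Let $X=d^{-1/2}A\circ\Xi$, where $\Xi$ has i.i.d.\ bounded, centered entries of unit variance. For every deterministic matrix $M$, we show that
\[
\log|\det(M+X)|^2\approx\max_{u\ge0}\bigl\{\log\det(MM^*+u)-nu\bigr\}
\]
with high probability. The error does not depend on $M$, provided that a few of the largest singular values of $M$ are discarded in the lower bound. It follows that the eigenvalues of $M+\sigma X$ obey an explicit deterministic law. For dense signed random regular matrices, and for i.i.d.\ matrices with entries of finite variance, this holds whenever $(1+\|M\|)/\sigma\le\exp(o(n/\log^2n))$. This extends the Tao--Vu universality principle to shifts of almost exponential size.
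\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal M_{n,d}$ for the set of $n\times n$ zero-one matrices with $d$ ones in each row and column. If $A\in\mathcal M_{n,d}$ and $\Xi$ is a matrix of independent signs, the entrywise product $A\circ\Xi$ is a signed regular matrix. For uniformly random $A$, Cook bounded its singularity probability \cite{Cook1} and proved the circular law in the dense regime \cite{Cook2}. Liang, Shi, Yu, and Yu \cite{LSYY} recently showed that, when $\min(d,n-d)\ge\lambda n$, corank $k$ has probability at most $e^{-cnk}$. They also bounded the smallest singular value with an exponentially small error term.

Most applications of invertibility concern a shifted matrix $M+X$. Shifts arise in Girko's approach to eigenvalues, in smoothed analysis, and in the regularization of non-normal matrices by noise. For Gaussian $X$, Sankar, Spielman, and Teng \cite{SST} bounded the smallest singular value uniformly in $M$. For sign matrices the same bound is false \cite{TVsmooth,JSS}, and the general estimates lose powers of $\|M\|$ \cite{TVsmooth,Jain}.

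Results on eigenvalues have similar restrictions. For an i.i.d.\ matrix $X$ with entries of variance $1/n$, the universality principle of Tao and Vu \cite{TV} assumes $\|M\|_{\HS}^2=O(n)$. \'Sniady \cite{Sniady} showed that small Gaussian noise can drive the spectrum to the Brown measure; see also \cite{GWZ}. The extensions to other noise by Wood \cite{Wood} and by Vogel and Zeitouni \cite{VZ} treat polynomially small perturbations. Sj\"ostrand and Vogel \cite{SV} reached subexponentially small Gaussian perturbations of Toeplitz matrices.

For a deterministic sparse support, most known results need continuous entries \cite{RZ,Tikhomirov}. Han and Song \cite{HanSong} recently proved the circular law for doubly stochastic variance profiles under an additional hypothesis on the entry law. Han \cite{Han} treated discrete entries for block band matrices.

We show that the determinant, unlike the smallest singular value, is universal under every shift. Our supports are deterministic and may be sparse. Put $e(I,J):=\sum_{i\in I,j\in J}A_{ij}$.

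\begin{definition}\label{def:uniform}
Let $0<d\le n$, $0\le\eps\le1/10$, and $b\ge1$. An $n\times n$ zero-one matrix $A$ is \emph{$(d,\eps,b)$-uniform} if each row and column has at least $d/2$ ones and, for all $I,J\subset[n]$,
\begin{equation}\label{eq:uniform}
\Bigl|e(I,J)-\frac dn|I||J|\Bigr|\le\eps\frac dn|I||J|+b(|I|+|J|).
\end{equation}
\end{definition}

The all-ones matrix is $(n,0,1)$-uniform. By the expander mixing lemma, every $A\in\mathcal M_{n,d}$ is $(d,0,1+s_2(A))$-uniform, where $s_1\ge s_2\ge\cdots$ denote singular values. For each fixed $\eps>0$, the random support of \cite{LSYY} is $(d,\eps,O(\log n))$-uniform with high probability (Lemma~\ref{lem:random-support}).

From now on, $\Xi$ consists of independent copies of a complex random variable $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$, and
\[
X:=d^{-1/2}A\circ\Xi .
\]
For $M\in\C^{n\times n}$ and $0\le k\le n$, define
\[
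\cL_k(M):=\max_{u\ge0}\Bigl\{\sum_{i>k}\log\bigl(s_i(M)^2+u\bigr)-nu\Bigr\}.
\]

\begin{theorem}\label{thm:det}
Suppose that $|\xi|\le K$. There exist $C,c>0$, depending only on $K$, with the following property. Let $n\ge2$, let $A$ be $(d,\eps,b)$-uniform, and let $k$ be an integer with $Cnb\log n/d\le k\le n$. Then, for every $M\in\C^{n\times n}$, with probability at least $1-e^{-ckd/n}$,
\[
\cL_k(M)-C(\eps n+k\log n)\le\log|\det(M+X)|^2\le\cL_0(M)+C(\eps n+k\log n).
\]
\end{theorem}

The two main terms differ by at most $k\log(1+\|M\|^2)$. The choice $k=n$ shows that $M+X$ is singular with probability at most $e^{-cd}$, whatever $M$ is.

\begin{remark}
The number of discarded singular values is optimal up to a logarithm. Suppose that $b$ divides $n$ and $2b\le n$. Remove the diagonal $b\times b$ blocks from the all-ones matrix. The result is $(n-b,0,b)$-uniform. Let $M$ be $t$ times the projection onto the last $n-b$ coordinates. In each term of $\det(M+X)$, the first $b$ rows occupy $b$ of the last $n-b$ columns, so the degree in $t$ is at most $n-2b$. On the other hand, $\cL_j(M)\ge2(n-b-j)\log t-n$. Letting $t\to\infty$ shows that $\cL_k$ cannot be replaced by $\cL_j$ with $j<b$.
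\end{remark}

Our second result describes the eigenvalues. Let $\mu_Y$ be the empirical eigenvalue distribution of $Y$. For $\sigma>0$, put
\[
U_{M,\sigma}(z):=\frac1{2n}\max_{u\ge0}\Bigl\{\log\det\bigl((M-z)(M-z)^*+\sigma^2u\bigr)-nu\Bigr\}.
\]
This is the logarithmic potential of a probability measure $\nu_{M,\sigma}$ (Lemma~\ref{lem:nu}), which depends on neither $A$ nor $\xi$. For example, $\nu_{0,1}$ is the uniform measure on the unit disk.

\begin{theorem}\label{thm:eig}
Suppose that $|\xi|\le K$. There exists $C=C(K)$ with the following property. Let $n\ge2$ and let $A$ be $(d,\eps,b)$-uniform with $d\ge Cb\log n$. Fix $M\in\C^{n\times n}$, $z_0\in\C$, and $\sigma,\rho>0$. With probability at least $1-n^{-10}$, every $C^2$ function $g$ supported in the unit disk satisfies
\[
\Bigl|\int g\Bigl(\frac{z-z_0}\rho\Bigr)d(\mu_{M+\sigma X}-\nu_{M,\sigma})(z)\Bigr|
\le C\|\Delta g\|_\infty\Bigl(\eps+\frac{b\log n}d\log\Bigl(n+\frac{\|M\|+|z_0|+\rho}\sigma\Bigr)\Bigr).
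\]
\end{theorem}

For the all-ones support and polynomially bounded parameters, the error corresponds to $O(\log^2n)$ eigenvalues, at every location and scale. For comparison, the local circular law of Bourgade, Yau, and Yin \cite{BYY} concerns $M=0$ and has error $n^{o(1)}$.

\begin{corollary}\label{cor:univ}
Let $M_n\in\C^{n\times n}$ and $\sigma_n>0$ be arbitrary, and put $T_n:=\log(n+(1+\|M_n\|)/\sigma_n)$. Then $\mu_{M_n+\sigma_nX}-\nu_{M_n,\sigma_n}\to0$ vaguely in probability in each of the following cases.
\begin{enumerate}
\item $X=n^{-1/2}\Xi$, $\xi$ is any fixed law with mean zero and variance one, and $T_n=o(n/\log^2n)$.
\item $\xi$ is bounded, $A$ is uniformly distributed on $\mathcal M_{n,d}$ and independent of $\Xi$, $\min(d,n-d)\ge\lambda n$ for a fixed $\lambda>0$, and $T_n=o(n/\log^2n)$.
\item $\xi$ is bounded, $A\in\mathcal M_{n,d}$ is deterministic, and $(1+s_2(A))T_n\log n=o(d)$.
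\end{enumerate}
\end{corollary}

Case (i) contains the universality principle of \cite{TV}, whose hypothesis forces $\|M_n\|=O(\sqrt n)$. Case (iii) gives the circular law for a random signing of any regular digraph with $s_2(A)=O(\sqrt d)$ and $d/\log^4n\to\infty$.

\begin{corollary}\label{cor:reg}
In any case of Corollary~\ref{cor:univ}, suppose that $\sup_n\|M_n\|<\infty$ and $\sigma_n\to0$. Suppose that $\nu$ is a compactly supported probability measure such that, for almost every $z$,
\[
\frac1{2n}\log\det\bigl((M_n-z)(M_n-z)^*+\sigma_n^2\bigr)\to\int\log|z-w|\,d\nu(w).
\]
Then $\mu_{M_n+\sigma_nX}\to\nu$ weakly in probability.
\end{corollary}

Thus sign noise of size $\exp(-n/\log^3n)$ regularizes a non-normal matrix in the same way as Gaussian noise of that size.

\begin{remark}
We do not treat regular supports that fail \eqref{eq:uniform}. Our results also do not recover the exponent $nk$ or the optimal linear small ball term of \cite{LSYY}.
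\end{remark}

\subsection{Proof strategy}

We first prove a crude bound that is uniform in the shift. A Gaussian function of the determinant is positive definite in each row. Its expectation can therefore only increase if we replace a row by a multiple of a lazy integer vector and delete the shift from that row. After all rows have been replaced, what remains is an integer determinant, which is either zero or at least one in modulus. We prove that it is nonzero by a first moment computation modulo two, followed by a short swapping recursion.

Comparison with lazy vectors and swapping go back to Hal\'asz \cite{Halasz} and to Kahn, Koml\'os, and Szemer\'edi \cite{KKS}; see also \cite{BVW,HKSS}. Reduction modulo two was used to control kernel vectors by Ferber, Kwan, and Sauermann \cite{FKS}. The point here is that the comparison removes the shift from a quantitative estimate, at no cost.

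The crude bound loses a power of $n$ in each row, so we apply it only to $O(k)$ rows. The others are exposed one at a time. We follow a Gram determinant in which the unexposed noise is represented by a scalar $u$. At the optimal value of $u$, the discrepancy condition supplies a row whose exposure changes this quantity very little. Since the quantity is a maximum over $u$, it suffices to control one value of $u$ at each step.

The expression $\cL_0(M)$ is the Laplace approximation to a known integral formula for the Gaussian second moment of the determinant; see \cite{FK}. Comparisons of a determinant with its second moment also appear in \cite{RZ,HanSong}. The use of Talagrand's inequality for a single row follows \cite{TV}.

\subsection{Notation}

For a matrix $M$, we write $M_i$ for its $i$-th row and $M[I,J]$ for a submatrix. Scalars added to a matrix stand for multiples of the identity, and $P_R$ is the coordinate projection onto $R$. For $x\in[0,1]^n$, put $|x|:=\sum_ix_i$. Unless stated otherwise, constants $C,c>0$ depend only on $K$ and may vary between occurrences.

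\subsection{Organization}

Section~\ref{sec:prelim} collects elementary facts. Section~\ref{sec:crude} proves the crude bound. Theorem~\ref{thm:det} is proved in Section~\ref{sec:det}, and the results on eigenvalues in Section~\ref{sec:eig}.

\section{Preliminaries}\label{sec:prelim}

Let $x,y\in[0,1]^n$. Applying \eqref{eq:uniform} to independent random sets with inclusion probabilities $x$ and $y$, and taking expectations, gives
\begin{equation}\label{eq:frac}
\Bigl|x^TAy-\frac dn|x||y|\Bigr|\le\eps\frac dn|x||y|+b(|x|+|y|).
\end{equation}

\begin{lemma}\label{lem:random-support}
Fix $\lambda\in(0,1/2]$ and $\eps\in(0,1/10]$. There exists $C=C(\lambda,\eps)$ such that $A$ is $(d,\eps,C\log n)$-uniform with probability $1-o(1)$ in both of the following models.
\begin{enumerate}
\item $A$ is uniformly distributed on $\mathcal M_{n,d}$ and $\min(d,n-d)\ge\lambda n$.
\item $A$ has independent Bernoulli entries of mean $d/n\ge\lambda$.
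\end{enumerate}
\end{lemma}

\begin{proof}
We use \cite[Lemma~2.1]{LSYY}. It states that, for fixed $L$, an event depending on $m\le L\log n$ given rows is at most $\exp(C(\lambda,L)(m^2+m\log n))$ times more likely in model (i) than in model (ii).

Put $m_0:=\lceil(\eps\lambda)^{-2}\log n\rceil$ and $m_1:=\lceil C'\log n\rceil\ge m_0$, and fix sets with $|I|=m_0$ and $|J|=m_1$. By Hoeffding's inequality, in model (ii) the count $e(I,J)$ has relative deviation greater than $\eps$ with probability at most $2n^{-2m_1}$. For large $C'$, this beats both the comparison factor and the $n^{m_0+m_1}$ choices of the sets. Averaging over subsets then gives \eqref{eq:uniform} whenever $|I|,|J|\ge m_1$. In the remaining cases, the left side of \eqref{eq:uniform} is at most $|I||J|\le m_1(|I|+|J|)$. The degree condition is automatic in (i) and follows from Chernoff's inequality in (ii).
\end{proof}

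\begin{lemma}\label{lem:L}
The maximum defining $\cL_k(M)$ is attained in $[0,1]$, and the following hold.
\begin{enumerate}
\item $\cL_0(M)\le\cL_k(M)+k\log(1+\|M\|^2)$.
\item $n\int_0^\infty\det(MM^*+u)e^{-nu}\,du\le3ne^{\cL_0(M)}$.
\item $\cL_k(M+E)\ge\cL_k(M)-\eta n-\sqrt{n/\eta}\,\|E\|_{\HS}$ for every matrix $E$ and every $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function being maximized decreases for $u>1$. This gives the first assertion and (i). The integrand in (ii) is at most $e^{\cL_0(M)}$ for $u\le1$, and at most $e^{\cL_0(M)}(ue^{1-u})^n\le e^{\cL_0(M)}ue^{1-u}$ for $u\ge1$. For (iii), increase the maximizer for $M$ by $\eta$. The function $s\mapsto\log(s^2+u)$ is then $\eta^{-1/2}$-Lipschitz, and $\sum_i|s_i(M+E)-s_i(M)|\le\sqrt n\|E\|_{\HS}$ by Mirsky's inequality.
\end{proof}

We use Talagrand's inequality \cite{Talagrand} in the following form. If $F$ is a convex $L$-Lipschitz function of independent complex variables bounded by $K$, then $F$ differs from its median by at least $t$ with probability at most $4e^{-ct^2/L^2}$. If $F\ge0$, the median is therefore within $CL$ of $(\E F^2)^{1/2}$, and
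\begin{equation}\label{eq:talagrand}
\PP\bigl\{|F-(\E F^2)^{1/2}|\ge t\bigr\}\le Ce^{-ct^2/L^2}.
\end{equation}

\section{Anticoncentration under an arbitrary shift}\label{sec:crude}

\begin{proposition}\label{prop:crude}
Suppose that $|\xi|\le K$. There exist $C_0,c>0$ with the following property. Let $A$ be $(d,\eps,b)$-uniform, let $|I|=|J|=m$, and put $D:=dm/(12n)$. Assume that $D\ge C_0b\log n$ and that each row and column of $\Gamma:=A[I,J]$ has at least $D$ ones. Then, for every $M\in\C^{I\times J}$,
\[
\PP\bigl\{|\det(M+\Gamma\circ\Xi[I,J])|\le1/n\bigr\}\le e^{-cD}.
\]
\end{proposition}

Throughout this section, $N(S)$ denotes the neighborhood of $S$ in the bipartite graph $\Gamma$. An integer random variable $\zeta$ is \emph{lazy with intensity $\mu$} if it is the difference of two independent Poisson variables of mean $\mu/2$. Equivalently, $\E e^{it\zeta}=e^{-\mu(1-\cos t)}$.

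Fix $\mu:=1/(8K^2)$. Let $Z$ have independent lazy entries of intensity $\mu$ on the support of $\Gamma$, and zeros elsewhere.

\subsection{Removing the shift}

\begin{lemma}\label{lem:clean}
For every $M$ and every $\tau>0$,
\[
\PP\bigl\{|\det(M+\Gamma\circ\Xi[I,J])|\le\tau\bigr\}\le e\bigl(\PP\{\det Z=0\}+e^{-1/\tau^2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. Since $\E|\xi-\xi'|^2=2$ and $|\xi-\xi'|\le2K$, we have $\PP\{|\xi-\xi'|\ge1\}\ge2\mu$. Let $a$ have the law of $\xi-\xi'$ conditioned on this event. The inequality $x\le e^{-(1-x^2)/2}$ gives, for $w\in\C$,
\[
\bigl|\E e^{i\Re(w\xi)}\bigr|\le\exp\Bigl(-\frac12\E\bigl(1-\cos\Re(w(\xi-\xi'))\bigr)\Bigr)\le\exp\bigl(-\mu\,\E_a(1-\cos\Re(wa))\bigr).
\]
Write $\psi(w):=e^{-|w|^2/\tau^2}=\E_ge^{i\Re(gw)}$, where $g$ is a suitable complex Gaussian variable. Fix all rows except the $i$-th, and let $(v_j)$ be its cofactors. The determinant equals $\alpha+\sum_{j\in N(i)}\xi_{ij}v_j$, where $\alpha=\sum_jM_{ij}v_j$. By the preceding bound and Jensen's inequality,
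\begin{align*}
\E\psi\Bigl(\alpha+\sum_{j\in N(i)}\xi_{ij}v_j\Bigr)
&\le\E_g\prod_{j\in N(i)}\bigl|\E e^{i\Re(gv_j\xi)}\bigr|\\
&\le\E_{g,a}\exp\Bigl(-\mu\sum_{j\in N(i)}\bigl(1-\cos\Re(gav_j)\bigr)\Bigr)
=\E\psi\Bigl(a\sum_jZ_{ij}v_j\Bigr).
\end{align*}
Thus $\E\psi(\det)$ does not decrease when the entire $i$-th row, including $M_i$, is replaced by $a_iZ_i$, where $a_i$ is an independent copy of $a$. Doing this for every row bounds the original expectation by $\E\psi(\det Z\prod_ia_i)$. Since $|a_i|\ge1$ and $\det Z\in\Z$, this is at most $\PP\{\det Z=0\}+e^{-1/\tau^2}$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Kernel vectors modulo two}

Put $p:=d/n$ and $\Lambda:=D/(2b)$. Then $pm=12D$ and $\Lambda\ge(C_0/2)\log n$. Every nonempty set $S$ on one side of $\Gamma$ satisfies
\begin{equation}\label{eq:expand}
|N(S)|\ge D,\qquad |N(S)|\ge\min\{m/30,\Lambda|S|\}.
\end{equation}
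Indeed, if $T=N(S)$ and $|T|\le m/30$, then \eqref{eq:uniform} gives
\[
D|S|\le1.1p|S||T|+b|S|+b|T|\le D|S|/2+b|T|.
\]

\begin{lemma}\label{lem:mod2}
Let $I'\subset I$ satisfy $m-|I'|\le D/2$, and let $\mathcal S\subset\F_2^J\setminus\{0\}$. Then
\[
\PP\{Z[I',J]x=0\bmod2\text{ for some }x\in\mathcal S\}\le e^{-cD}+2^{m-|I'|+2}\bigl(2^{-m}|\mathcal S|\bigr)^{1/2}.
\]
The same statement holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
Put $\beta:=e^{-2\mu}$ and $\kappa:=\log(2/(1+\beta))$. Identify a vector with its support $S$. It lies in the kernel with probability
\[
\pi(S)=\prod_{i\in I'}\frac{1+\beta^{|N(i)\cap S|}}2 .
\]
Since $|N(S)\cap I'|\ge|N(S)|/2$, we have $\pi(S)\le e^{-\kappa|N(S)|/2}$. Choose $\theta=\theta(K)>0$ so that at most $e^{\kappa m/120}$ subsets of $J$ have size at most $\theta m$. By \eqref{eq:expand}, for large $C_0$,
\[
\sum_{0<|S|\le\theta m}\pi(S)\le\sum_{s\ge1}n^se^{-\kappa(D+\Lambda s)/4}+e^{\kappa m/120-\kappa m/60}\le e^{-cD}.
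\]

Now suppose that $|S|>\theta m$. Put $g:=\lceil(2\mu)^{-1}\log n\rceil$, and let $B(S)$ be the set of rows in $I$ with fewer than $g$ neighbors in $S$. For large $C_0$, we have $p|S|\ge12\theta D\ge\max\{5b,2g\}$. Hence \eqref{eq:uniform} gives
\[
0.9p|S||B(S)|-b(|S|+|B(S)|)\le0.5p|S||B(S)|,
\]
and so $|B(S)|\le5b/p\le m/(4\Lambda)$. Since $\beta^g\le1/n$, we also have $\pi(S)\le e\,2^{-|I'|}2^{|B(S)|}$.

Let $S$ be a uniformly random subset of $J$. If $0<|B|\le m/(4\Lambda)$, then \eqref{eq:expand} gives $|N(B)|\ge\Lambda|B|/8\ge4g|B|$. The event $B(S)=B$ therefore forces $|S\cap N(B)|\le|N(B)|/4$, which has probability at most $e^{-\Lambda|B|/64}$. Consequently,
\[
\E\bigl[4^{|B(S)|}\mathbf 1_{\{|S|>\theta m\}}\bigr]\le1+\sum_{s\ge1}(4n)^se^{-\Lambda s/64}\le2 .
\]
By the Cauchy--Schwarz inequality, the members of $\mathcal S$ with $|S|>\theta m$ contribute at most $e\sqrt2\,2^{m-|I'|}(2^{-m}|\mathcal S|)^{1/2}$ to the union bound. This proves the estimate. The hypotheses are invariant under transposition.
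\end{proof}

\subsection{Completion of the proof}

The next lemma is a version of Hal\'asz's inequality \cite{Halasz}.

\begin{lemma}\label{lem:halasz}
Let $\zeta$ and $\zeta'$ be vectors with independent lazy coordinates of intensities $\mu$ and $\mu/16$. Let $V\ne\{0\}$ be a rational subspace all of whose nonzero vectors have at least $s$ nonzero coordinates. Then
\[
\PP\{\zeta\perp V\}\le\tfrac14\PP\{\zeta'\perp V\}+e^{-\mu s/16}.
\]
\end{lemma}

\begin{proof}
First let $V$ be spanned by an integer vector $v$. On the circle $\mathbb R/\Z$, put $H(\theta):=\sum_j(1-\cos2\pi\theta v_j)$ and $S_t:=\{H\le t\}$. Write $|S_t|$ for Haar measure. Then
\[
\PP\{\zeta\perp v\}=\int_0^1e^{-\mu H(\theta)}\,d\theta=\int_0^\infty\mu e^{-\mu t}|S_t|\,dt .
\]
Since $\sqrt H$ is subadditive, $S_{16t}$ contains the fourfold sumset of $S_t$. Raikov's inequality, $|S+S'|\ge\min\{|S|+|S'|,1\}$ for nonempty closed subsets of the circle \cite{Raikov}, gives $|S_{16t}|\ge\min\{4|S_t|,1\}$. The mean of $H$ is at least $s$, so $|S_{16t}|<1$ when $16t<s$. Thus $|S_t|\le|S_{16t}|/4$ in that range, and integration proves the claim.

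In general, take an integer basis $v_1,\dots,v_q$ of $V$ and apply the first case to $\sum_jL^jv_j$. Let $L\to\infty$ through the integers and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crude}]
By Lemma~\ref{lem:clean} with $\tau=1/n$, it suffices to prove that $\PP\{\det Z=0\}\le e^{-cD}$. Put $r:=\lfloor c_1D\rfloor$ for a small $c_1=c_1(K)>0$. Label $r$ of the rows by $1,\dots,r$, and let $I'$ consist of the others. With probability at least $1-e^{-cD}$, both of the following hold.
\begin{enumerate}
\item The rows in $I'$ are linearly independent modulo two.
\item Every nonzero vector in the kernel of $Z[I',J]$ modulo two has at least $D/4$ nonzero coordinates in each of $N(1),\dots,N(r)$.
\end{enumerate}
For (i), apply the transposed form of Lemma~\ref{lem:mod2} to the nonzero vectors supported on $I'$, which have density at most $2^{-r}$. For (ii), apply the lemma to the nonzero vectors with fewer than $D/4$ ones in $N(i)$, which have density at most $e^{-D/8}$.

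Condition on rows $I'$ satisfying (i) and (ii). Their rational kernel $\cK$ has dimension $r$. The matrix $Z$ is singular exactly when $Z_1,\dots,Z_r$ are dependent as functionals on $\cK$. Let $Z'_1,\dots,Z'_r$ be independent lazy rows with the same supports and intensity $\mu/16$, and put $\delta:=e^{-\mu D/64}$.

Let $V\subset\cK$ have dimension $q\ge1$. Its integer points reduce modulo two to a subspace $\bar V$ of dimension $q$, to which (ii) applies. Hence, for $i\le r$,
\begin{equation}\label{eq:odlyzko}
\PP\{Z_i'\perp V\}\le2^{-q}\sum_{x\in\bar V}\E(-1)^{Z_i'x}\le2^{-q}+\delta .
\end{equation}
Passing to primitive integer vectors shows that every nonzero vector of $V$ has at least $D/4$ nonzero coordinates in $N(i)$. Lemma~\ref{lem:halasz} therefore gives
\begin{equation}\label{eq:swap}
\PP\{Z_i\perp V\}\le\tfrac14\PP\{Z_i'\perp V\}+\delta .
\end{equation}

For $0\le t\le r$ and $S\subset[t]$, let $f(t,S)$ be the probability that the rows $Z_i'$ with $i\in S$, together with $Z_{t+1},\dots,Z_r$, are dependent on $\cK$. Suppose that $t<r$. For this family to be dependent, either it remains dependent without $Z_{t+1}$, or $Z_{t+1}$ annihilates the common kernel in $\cK$ of the other rows. This kernel is nonzero, so \eqref{eq:swap} gives
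\[
f(t,S)\le f(t+1,S)+\tfrac14f(t+1,S\cup\{t+1\})+\delta .
\]
Exposing the rows one at a time and using \eqref{eq:odlyzko} gives $f(r,S)\le2^{|S|-r}+r\delta$. Iterating the recursion, we obtain
\[
f(0,\varnothing)\le\sum_{S\subset[r]}4^{-|S|}\bigl(2^{|S|-r}+r\delta\bigr)+r(5/4)^r\delta=(3/4)^r+2r(5/4)^r\delta .
\]
This is at most $e^{-cD}$ when $c_1$ is small and $C_0$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

Put $Y:=M+X$. We expose the rows of $X$ in an order that depends only on the rows already seen. Given the past, the unexposed rows thus remain independent with their original laws.

\subsection{Exposing one row}

Let $Z$ now denote an $N'\times N$ matrix. Let $R$ be a set of its row indices, and suppose that the rows outside $R$ are linearly independent. For $u>0$ and $i\in R$, define
\begin{gather*}
\Phi(u):=\det(ZZ^*+uP_R),\qquad W:=1-Z^*(ZZ^*+uP_R)^{-1}Z,\\
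q_i:=u\bigl((ZZ^*+uP_R)^{-1}\bigr)_{ii}.
\end{gather*}
Let $W^{(i)}$ be defined like $W$ after deleting row $i$, and put $a_i:=Z_iW^{(i)}Z_i^*$.

\begin{lemma}\label{lem:row}
The polynomial $\Phi$ has nonnegative coefficients, and the following hold.
\begin{enumerate}
\item $\sum_{i\in R}q_i=u\Phi'(u)/\Phi(u)$ and $\tr W=N-N'+\sum_{i\in R}q_i$.
\item $q_i=u/(u+a_i)$, $0\le W\le W^{(i)}\le1$, and $\tr(W^{(i)}-W)\le1$.
\item Replacing $Z_i$ by a row $v$ and removing $i$ from $R$ multiplies $\Phi(u)$ by $vW^{(i)}v^*/(u+a_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of $\Phi$ are sums of principal minors of $ZZ^*$. Part (i) follows by differentiating the determinant and taking the trace of $W$.

The Schur complement of the other rows in $ZZ^*+uP_R$ is $u+a_i$. After the replacement it is $vW^{(i)}v^*$. This proves (iii) and the formula for $q_i$. The matrix $W$ is a compression of the orthogonal projection onto the kernel of $(Z\ \ \sqrt uP_R)$, so $0\le W\le1$. The same applies to $W^{(i)}$. Finally, block inversion gives
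\[
W^{(i)}-W=\frac{W^{(i)}Z_i^*Z_iW^{(i)}}{u+a_i},
\]
which is positive semidefinite and has trace at most $a_i/(u+a_i)$.
\end{proof}

In both applications, $R$ is the set of unexposed rows. We have $Z_i=M_i$ for $i\in R$ and $Z_i=Y_i$ otherwise, possibly with some columns deleted. Put $y_j:=W_{jj}$, with $y_j:=0$ on deleted columns, and $w_i:=d^{-1}\sum_jA_{ij}y_j$. Lemma~\ref{lem:row}(ii) gives
\begin{equation}\label{eq:mean}
a_i+w_i\le\E\bigl[Y_iW^{(i)}Y_i^*\bigr]\le a_i+w_i+1/d,
\end{equation}
where the expectation is over row $i$.

\subsection{The upper bound}

This part does not require $\xi$ to be bounded.

\begin{proposition}\label{prop:upper}
If $A$ is $(d,\eps,b)$-uniform, then
\[
\E|\det Y|^2\le3n\exp\Bigl(\cL_0(M)+\eps n+\frac{3nb}d(1+\log n)\Bigr).
\]
\end{proposition}

\begin{proof}
Use all rows and columns, and follow $\mathcal D:=n\int_0^\infty\Phi(u)e^{-nu}\,du$. Initially, $\mathcal D\le3ne^{\cL_0(M)}$ by Lemma~\ref{lem:L}(ii). When $R$ is empty, $\mathcal D=|\det Y|^2$. If the exposed rows become dependent, $\mathcal D$ vanishes from then on.

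Suppose that they are independent and that $|R|=m\ge1$. Put $Q:=\sum_{i\in R}q_i=|y|$. By Lemma~\ref{lem:row}(iii) and \eqref{eq:mean}, exposing row $i$ multiplies $\Phi(u)$ in expectation by at most $1+q_i(w_i+1/d-u)/u$. By \eqref{eq:frac},
\[
\sum_{i\in R}\frac{q_i}u\Bigl(w_i+\frac1d-u\Bigr)\le(1+\eps)\frac{Q^2}{nu}-Q+\frac{3bQ}{du}.
\]
Let $\langle\cdot\rangle$ denote the average over $u$ with density proportional to $\Phi(u)e^{-nu}$. Since $\Phi$ has nonnegative coefficients, the Cauchy--Schwarz inequality gives $u(\Phi')^2\le\Phi\,(u\Phi')'$. Using $Q=u\Phi'/\Phi$ and integrating by parts, we get
\[
\langle Q^2/(nu)\rangle\le\langle Q\rangle\le m,\qquad\langle Q/u\rangle\le n .
\]
The average of the sum above is therefore at most $\eps m+3nb/d$. Hence some $i\in R$ multiplies $\mathcal D$ in expectation by at most $1+\eps+3nb/(dm)$. Expose that row and continue. Multiplying these bounds over $m=n,\dots,1$ proves the proposition.
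\end{proof}

\subsection{Finding a large minor}

Assume the hypotheses of Theorem~\ref{thm:det}, and put $h:=\lfloor k/4\rfloor$ and $D:=dh/(4n)$. By taking the constant in the theorem large, we may assume that
\[
D\ge C_0b\log n,\qquad h\ge10nb/d .
\]
Fix a set $I_0$ of $2h$ rows and a set $J_0$ of $h$ columns such that each column of $A$ has at least $D$ ones in $I_0$, and each row has at least $D$ ones in $J_0$. Uniformly random sets have this property with positive probability, by Chernoff's inequality for the hypergeometric law.

\begin{proposition}\label{prop:minor}
There is an exposure procedure with the following property. With probability at least $1-e^{-cD}$, it produces sets $I\supset I_0$ and $J\supset J_0$ of size $3h$, without exposing any row in $I$, such that
\[
\log|\det Y[I^c,J^c]|^2\ge\cL_k(M)-C(\eps n+k\log n).
\]
\end{proposition}

\begin{proof}
Delete the rows $I_0$ and the columns $J_0$, and put $M':=M[I_0^c,J_0^c]$. Start with $R=I_0^c$ and follow
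\[
\Psi:=\max_{u>0}\{\log\Phi(u)+h\log u-nu\}
\]
until $|R|=h$. We stop and declare failure if one of the events $G$ defined below does not occur. Before any failure, the exposed rows are independent and the maximum is attained. At a maximizer $u$, Lemma~\ref{lem:row}(i) gives
\begin{equation}\label{eq:critical}
|y|=\tr W=h+\sum_{i\in R}q_i=nu .
\end{equation}
In particular, $u\ge h/n\ge10b/d$.

\emph{Choice of the next row.} Suppose that $|R|=m>h$. By \eqref{eq:frac} and \eqref{eq:critical}, every $x\in[0,1]^R$ satisfies
\begin{equation}\label{eq:deficit}
\sum_{i\in R}x_i(u-w_i)\le\eps u|x|+\frac bd(|x|+nu).
\end{equation}
Take $x$ to be the indicator of $B:=\{i\in R:w_i<u/2\}$. This gives $0.3|B|\le nb/d$, so $|B|\le m/2$.

Next put $\ell_i:=q_i\max\{1-w_i/u,0\}$, and take $x_i=q_i\mathbf 1_{\{w_i<u\}}$ in \eqref{eq:deficit}. Since $|x|\le\min\{m,nu\}$, we obtain $\sum_{i\in R}\ell_i\le\eps m+2nb/d$. Also $\sum_{i\in R}q_i/(du)\le n/d$. We can therefore choose $i\in R\setminus B$ with
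\begin{equation}\label{eq:choice}
\ell_i+\frac{q_i}{du}\le2\eps+\frac{6nb}{dm}.
\end{equation}
For this row, $\ell_i\le1/2$.

\emph{Effect of the exposure.} Put $F:=(Y_iW^{(i)}Y_i^*)^{1/2}$ and $\bar F:=(\E F^2)^{1/2}$. By \eqref{eq:mean},
\[
\bar F^2\ge a_i+w_i\ge(1-\ell_i)(a_i+u)\ge\frac u{2q_i},
\]
and hence $d\bar F^2\ge2D$. The function $F$ is convex and $d^{-1/2}$-Lipschitz in the $i$-th row of $\Xi$. By \eqref{eq:talagrand}, the event $G:=\{F\ge\bar F/2\}$ fails with probability at most $Ce^{-cD}$, and
\[
\operatorname{Var}(F^2)\le8\bar F^2\,\E(F-\bar F)^2+2\,\E(F-\bar F)^4\le C\bar F^2/d .
\]
The polynomial $1-(v-1)+4(v-1)^2$ is positive everywhere and is at least $1/v$ for $v\ge1/4$. Taking $v=F^2/\bar F^2$ gives
\[
\E\bigl[\mathbf 1_G\bar F^2/F^2\bigr]\le1+\frac C{d\bar F^2}\le1+\frac{Cq_i}{du}.
\]
Evaluating the new maximum at the old maximizer shows that $\Psi_{\rm new}\ge\Psi+\log(F^2/(a_i+u))$. Together with \eqref{eq:choice}, this yields
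\[
\E\bigl[\mathbf 1_Ge^{\Psi-\Psi_{\rm new}}\bigr]\le\frac{1+Cq_i/(du)}{1-\ell_i}\le\exp\Bigl(C\eps+\frac{Cnb}{dm}\Bigr).
\]
We multiply these conditional bounds over the steps and apply Markov's inequality. Recall that $nb\log n/d\le k$. Outside an event of probability at most $e^{-k}+Cne^{-cD}$, no failure occurs and
\begin{equation}\label{eq:progress}
\Psi_{\rm end}\ge\Psi_{\rm start}-C(\eps n+k).
\end{equation}
For large $C_0$, this probability is at most $e^{-c'D}$.

\emph{Extraction of the minor.} At the end, let $Z_1$ be the $(n-3h)\times(n-h)$ matrix of exposed rows, and let $\Pi$ project onto its kernel. By \eqref{eq:critical}, the final maximizer satisfies $u\le2h/n\le1$. Thus
\[
\Phi(u)=\det(Z_1Z_1^*)\det\bigl(M'_R\Pi M_R'^*+u\bigr)\le\det(Z_1Z_1^*)\prod_{l\le h}\bigl(s_l(M')^2+1\bigr),
\]
where $M'_R$ consists of the rows of $M'$ in $R$. It follows that
\begin{equation}\label{eq:end}
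\log\det(Z_1Z_1^*)\ge\Psi_{\rm end}-\sum_{l\le h}\log\bigl(s_l(M')^2+1\bigr).
\end{equation}

Let $u_*$ attain the maximum in $\cL_k(M)$, and evaluate the initial quantity at $u=u_*+1/n$. For $l\le h$, we have $s_l(M')^2+u\ge(s_l(M')^2+1)/n$. For $h<l\le n-3h$, interlacing gives $s_l(M')\ge s_{l+3h}(M)$. These values of $l$ account for all indices greater than $k$, since $4h\le k$. Each of the $O(k)$ remaining logarithms is at least $-\log n$. Therefore
\begin{equation}\label{eq:start}
\Psi_{\rm start}\ge\sum_{l\le h}\log\bigl(s_l(M')^2+1\bigr)+\cL_k(M)-Ck\log n .
\end{equation}
By the Cauchy--Binet formula, some maximal minor of $Z_1$ has squared modulus at least $n^{-2h}\det(Z_1Z_1^*)$. Let $J^c$ be its column set, and put $I:=I_0\cup R$. Combining \eqref{eq:progress}, \eqref{eq:end}, and \eqref{eq:start} proves the proposition.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
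By Proposition~\ref{prop:upper} and Markov's inequality, the upper bound fails with probability at most $e^{-k}$.

For the lower bound, condition on a successful outcome of Proposition~\ref{prop:minor}, and also on the entries $\Xi[I,J^c]$. The Schur complement formula gives
\[
|\det Y|=|\det Y[I^c,J^c]|\;d^{-3h/2}\,\bigl|\det\bigl(M''+A[I,J]\circ\Xi[I,J]\bigr)\bigr|,
\]
where $M''$ is now deterministic and $\Xi[I,J]$ has its original law. Since $I\supset I_0$ and $J\supset J_0$, each row and column of $A[I,J]$ has at least $D$ ones. Proposition~\ref{prop:crude} applies with $m=3h$, regardless of the size of $M''$. It shows that the last factor exceeds $1/n$ with probability at least $1-e^{-cD}$. The resulting loss in $\log|\det Y|^2$ is $O(k\log n)$. As $D\ge kd/(20n)$, the total failure probability has the stated form.
\end{proof}

\section{Proof of Theorem~\ref{thm:eig} and the corollaries}\label{sec:eig}

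For a compactly supported probability measure $\nu$, write $U_\nu(z):=\int\log|z-w|\,d\nu(w)$.

\subsection{Logarithmic potentials}

\begin{lemma}\label{lem:nu}
There is a compactly supported probability measure $\nu_{M,\sigma}$ whose potential is $U_{M,\sigma}$.
\end{lemma}

\begin{proof}
For $u>0$, the Cauchy--Binet formula writes $\det((M-z)(M-z)^*+\sigma^2u)$ as a sum of squared moduli of polynomials in $z$. Its logarithm is therefore subharmonic. The maximum may be restricted to $u\in[0,1]$, so $U_{M,\sigma}$ is continuous and subharmonic. For large $|z|$, the maximizer is $u=0$, and $U_{M,\sigma}(z)=n^{-1}\log|\det(M-z)|$. Thus $\nu_{M,\sigma}:=(2\pi)^{-1}\Delta U_{M,\sigma}$ is a compactly supported probability measure. Its potential differs from $U_{M,\sigma}$ by a harmonic function that vanishes at infinity, so the two agree.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $\nu,\nu'$ be compactly supported probability measures. Suppose that $|U_\nu-U_{\nu'}|\le\mathcal E$ on the disk $|z-z_0|\le\rho$, outside a set of relative area $\delta\le1/2$. Then every $C^2$ function $g$ supported in the unit disk satisfies
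\[
\Bigl|\int g\Bigl(\frac{z-z_0}\rho\Bigr)d(\nu-\nu')(z)\Bigr|\le C\|\Delta g\|_\infty\bigl(\mathcal E+\sqrt\delta\bigr),
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
Rescale so that the disk is the unit disk $\mathbb D$. The functions $z\mapsto\log|z-w|-\log\max\{|w|,1\}$ are bounded in $L^2(\mathbb D)$, uniformly in $w$. Hence $U_\nu-U_{\nu'}=\alpha+V$, where $\alpha$ is constant and $\|V\|_{L^2(\mathbb D)}\le C$. Averaging over the good set gives $|\alpha|\le\mathcal E+C$. Applying the Cauchy--Schwarz inequality on the exceptional set, we get $\|U_\nu-U_{\nu'}\|_{L^1(\mathbb D)}\le C(\mathcal E+\sqrt\delta)$. The result follows from $\int g\,d\nu=(2\pi)^{-1}\int U_\nu\,\Delta g$.
\end{proof}

\subsection{Completion of the proofs}

Put $\widetilde M_z:=(M-z)/\sigma$. Then
\begin{equation}\label{eq:scale}
U_{\mu_{M+\sigma X}}(z)-U_{M,\sigma}(z)=\frac1{2n}\Bigl(\log|\det(\widetilde M_z+X)|^2-\cL_0(\widetilde M_z)\Bigr).
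\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
Take $k:=\lceil C'nb\log n/d\rceil$, with $C'$ so large that the failure probability in Theorem~\ref{thm:det} is at most $n^{-20}$. The hypothesis on $d$ ensures that $k\le n$. Fix $z$ with $|z-z_0|\le\rho$. By Theorem~\ref{thm:det} and Lemma~\ref{lem:L}(i), with probability at least $1-n^{-20}$ the modulus of \eqref{eq:scale} is at most
\[
\mathcal E:=C\Bigl(\eps+\frac{b\log n}d\log\Bigl(n+\frac{\|M\|+|z_0|+\rho}\sigma\Bigr)\Bigr).
\]
By Fubini's theorem and Markov's inequality, the exceptional points have relative area at most $n^{-2}$ with probability at least $1-n^{-10}$. Since $\mathcal E\ge1/n$, Lemma~\ref{lem:potential} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:univ}]
It suffices to consider smooth test functions. Case (iii) follows from Theorem~\ref{thm:eig} with $\eps=0$ and $b=1+s_2(A)$. Case (ii) follows from the same theorem and Lemma~\ref{lem:random-support}, since $\eps>0$ can be taken arbitrarily small.

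For case (i), Fubini's theorem and Lemma~\ref{lem:potential} reduce the problem to showing that \eqref{eq:scale} tends to zero in probability for each $z$. Proposition~\ref{prop:upper}, applied to the all-ones support, gives the upper bound.

For the lower bound, fix a large $K$, and put $p:=\PP\{|\xi|\le K\}$ and $A_{ij}:=\mathbf 1_{\{|\xi_{ij}|\le K\}}$. Let $\alpha$ and $v^2$ be the mean and variance of $\xi$ conditioned on $|\xi|\le K$. Condition on $A$ and on the entries with $A_{ij}=0$. Then $X=tX'+E$, where
\[
t:=v\sqrt p\le1,\qquad X':=(pn)^{-1/2}A\circ\Xi',\qquad E_{ij}:=n^{-1/2}\bigl(\alpha A_{ij}+\xi_{ij}(1-A_{ij})\bigr),
\]
and $\Xi'$ has i.i.d.\ bounded, centered entries of unit variance. As $K\to\infty$, both $1-t$ and $\delta_K:=n\E|E_{11}|^2$ tend to zero. With probability $1-o(1)$, we have $\|E\|_{\HS}^2\le2\delta_Kn$ by the law of large numbers, and $A$ is $(pn,\eps,O(\log n))$-uniform by Lemma~\ref{lem:random-support}.

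Apply Theorem~\ref{thm:det} to $(\widetilde M_z+E)/t+X'$ with $k=O(\log^2n)$. Dividing a matrix by $t$ does not decrease $\cL_k$. Hence Lemma~\ref{lem:L}(i) and (iii) give, for each $\eta>0$ and with probability $1-o(1)$,
\[
\frac1n\Bigl(\log|\det(\widetilde M_z+X)|^2-\cL_0(\widetilde M_z)\Bigr)\ge2\log t-\eta-\sqrt{2\delta_K/\eta}-C_K\eps-O\Bigl(\frac{T_n\log^2n}n\Bigr).
\]
Let $n\to\infty$, then $\eps\to0$, then $K\to\infty$, and finally $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Fix $z$ at which the assumed convergence holds and $U_\nu(z)$ is finite. Since the maximizer lies in $[0,1]$, we have $\limsup_nU_{M_n,\sigma_n}(z)\le U_\nu(z)$.

The singular values of $M_n-z$ are bounded, and $\log\sigma_n\to-\infty$. Finiteness of the limit therefore implies that only $o(n)$ of them are below $\sqrt{\sigma_n}$. Fix $u\in(0,1]$. Replacing $\sigma_n^2$ by $\sigma_n^2u$ in $\log(s^2+\sigma_n^2)$ costs at most $\log(1/u)$ for each of these singular values, and at most $\sigma_n$ for each of the others. Thus $\liminf_nU_{M_n,\sigma_n}(z)\ge U_\nu(z)-u/2$.

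Letting $u\to0$ shows that $U_{M_n,\sigma_n}\to U_\nu$ almost everywhere. By Lemma~\ref{lem:potential}, $\nu_{M_n,\sigma_n}\to\nu$ vaguely. Now apply Corollary~\ref{cor:univ}. The convergence is weak because $\nu$ is a probability measure.
\end{proof}

\end{document}
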